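# Renormalization of Charginos and Neutralinos over the Full Parameter Space of the complex MSSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Automated loop calculations in the MSSM with complex parameters (cMSSM) need a renormalization that is stable wherever a scan may lead. We show that conditions on the chargino and neutralino masses cannot provide this. All twenty on-shell schemes become singular simultaneously on an explicit subset of $|M_1|=|M_2|=|\mu|$. We then construct a single scheme from two weighted sums of pole masses and the gauge-invariant bino propagator. It is regular for all $M_2\mu\neq0$, all $M_1$, all $\tan\beta$ and all phases, and its counterterms obey explicit uniform bounds. Adding the bino condition to the automated choice of scheme gives that method a stability guarantee.

## 1 Introduction

Searches for charginos and neutralinos at the LHC, and their possible measurement at a future $e^+e^-$ collider, call for predictions beyond the tree level. Since the supersymmetric parameters are unknown, these predictions are needed in scans, where a failing renormalization scheme can go unnoticed.

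Hahn, Heinemeyer, von der Pahlen, Rzehak and Schappacher [1] reviewed a complete one-loop renormalization of the cMSSM, implemented in the FeynArts model file `MSSMCT.mod` [2]. Their goal was stability over the full parameter space, and their numerical tests established it over large parts.

In the chargino/neutralino sector, three of the six masses are put on shell to fix $M_1$, $M_2$ and $\mu$ [3–6]. This gives twenty schemes (CCN, CNN and NNN, with C for chargino and N for neutralino). Individual schemes have known singularities; the CCN schemes, for example, fail at $|M_2|=|\mu|$. Chatterjee, Drees, Kulkarni and Xu [7] recommended a wino-like chargino together with a bino-like and a higgsino-like neutralino. The most advanced approach, by Heinemeyer and von der Pahlen [8], selects a scheme point by point from the determinant of the matrix relating mass and parameter counterterms. It presupposes that a good candidate exists.

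Two other approaches avoid this matrix inversion. The $\overline{\rm DR}$ scheme does so at the price of scale-dependent parameters. The scheme of Ref. [9] uses on-shell mixing matrices, which are gauge dependent unless a further prescription is adopted [10].

Here we prove that a good candidate among the mass schemes need not exist (Result 1). We construct a scheme with uniformly bounded counterterms that introduces no gauge or scale dependence (Result 2). We also extend the method of Ref. [8] so that it always succeeds (Result 3).

The results concern the counterterms of $M_1$, $M_2$ and $\mu$. The other sectors, including the sbottom sector with its own instabilities [11], and the treatment of external legs are left as in Ref. [2]. All numbers below come from closed formulas.

## 2 Renormalization of the chargino/neutralino sector

### 2.1 Notation and measure of stability

We take $\tan\beta\ge1$. The mass matrices are

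$$
X=\begin{pmatrix}M_2&\sqrt2M_Ws_\beta\\ \sqrt2M_Wc_\beta&\mu\end{pmatrix},\qquad
Y=\begin{pmatrix}{\rm diag}(M_1,M_2)&g\,h^T\\ h\,g^T&-\mu\sigma_1\end{pmatrix},
$$

with $g=M_Z(-s_{\rm w},c_{\rm w})^T$ and $h=(c_\beta,-s_\beta)^T$. Further symbols are listed in Table 1. In the estimates we use $1/5\le s_{\rm w}^2\le1/4$.

| symbol | meaning |
|---|---|
| $a,\ b,\ c$ | $\lvert M_1\rvert,\ \lvert M_2\rvert,\ \lvert\mu\rvert$ |
| $\varphi_j,\ \kappa_j$ | $\arg(M_j\mu),\ \cos\varphi_j$ |
| $s$ | $\sin2\beta$ |
| $z,\ z_1,\ z_2$ | $M_Z^2,\ s_{\rm w}^2M_Z^2,\ M_W^2$ |
| $\bar\kappa$ | $s_{\rm w}^2\kappa_1+c_{\rm w}^2\kappa_2$ |
| $D$ | $\lvert c_{\rm w}^2e^{i\varphi_1}+s_{\rm w}^2e^{i\varphi_2}\rvert^2$ |
| $i,\ n,\ k$ | index of charginos, of neutralinos, of all six states |

*Table 1: Symbols used in this paper.*

The Hermitian matrix $H=\begin{pmatrix}0&Y^\dagger\\Y&0\end{pmatrix}$ has eigenvalues $\pm m_n$. The chargino analogue is built from $X$. The squared masses are the zeros of

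$$
Q(t)=(t-b^2)(t-c^2)-2z_2(t+sbc\,\kappa_2)+z_2^2s^2, \tag{1}
$$

$$
\begin{aligned}
P(t)={}&(t-a^2)(t-b^2)(t-c^2)^2+(t-s^2c^2)\left(z^2t-|z_1M_2+z_2M_1|^2\right)\\
&-2(t-c^2)\left[z_1(t-b^2)(t+sac\,\kappa_1)+z_2(t-a^2)(t+sbc\,\kappa_2)\right].
\end{aligned} \tag{2}
$$

Equation (2) is a compact form of the polynomial in Ref. [12]. To derive it, put $t=\lambda^2$ and use that $gh^T$ has rank one:

$$
\det(\lambda-H)=(t-a^2)(t-b^2)(t-c^2)^2\,\big(1-{\rm tr}\,\mathbf{pq}+\det\mathbf p\det\mathbf q\big),
$$

$$
\mathbf p=\sum_{j=1,2}\frac{z_j}{t-|M_j|^2}\begin{pmatrix}\lambda&M_j^*\\M_j&\lambda\end{pmatrix},\qquad
\mathbf q=\frac1{t-c^2}\begin{pmatrix}\lambda&s\mu\\s\mu^*&\lambda\end{pmatrix}.
$$

With the self-energies of Ref. [2] rotated to the gauge basis, the one-loop inverse propagator at $p^2=\lambda^2$ is

$$
\lambda-H+\Sigma(\lambda)-\delta H,\qquad 
\Sigma=\begin{pmatrix}\lambda\Sigma^L&\Sigma^{SR}\\ \Sigma^{SL}&\lambda\Sigma^R\end{pmatrix}.
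$$

The phases are UV finite at one loop and receive no counterterm, as in scheme II of Ref. [6]. We write $\delta x=\delta x^{\overline{\rm DR}}+\Delta x$ for $x=a,b,c$. The symbol $d$ denotes the first-order variation along $\Delta=(\Delta a,\Delta b,\Delta c)$.

Split $\delta H=\delta'H+dH$, where $\delta'H$ contains the $\overline{\rm DR}$ parts and the counterterms of $M_W$, $M_Z$ and $\tan\beta$. If $|k\rangle$ is the eigenvector for $+m_k$, then

$$
m_k^{\rm pole}-m_k=(J\Delta)_k-\epsilon_k,\qquad (J\Delta)_k=\langle k|dH|k\rangle,\qquad \epsilon_k={\rm Re}\,\langle k|\Sigma(m_k)-\delta'H|k\rangle . \tag{3}
$$

The $\epsilon_k$ are UV finite, and $J$ is the $6\times3$ Jacobian of the masses.

By a *mass scheme* we mean one that sets any three linear combinations of the shifts (3) to zero. This includes the twenty on-shell schemes. If the scheme is regular, then $\Delta=L\epsilon$ with $LJ=1$.

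We measure stability by the *amplification* $A$, the largest absolute row sum of $L$. It is the smallest constant with $\max|\Delta x|\le A\max|\epsilon_k|$ for all $\epsilon$. From $LJ=1$,

$$
A\ \ge\ \|v\|_\infty/\|Jv\|_\infty\qquad\text{for every } v\neq0 . \tag{4}
$$

### 2.2 Limits of mass schemes

**Result 1.**

(i) *Let the masses be positive and distinct within each sector, with $m_{\tilde\chi_1^\pm}>M_W$ and $|M_1\mu|>s_{\rm w}^2M_Z^2$. Then $J$ has rank less than three if and only if*

$$
|M_1|=|M_2|=|\mu|\quad\text{and}\quad |\cos2\beta|=\sin2\theta_{\rm w}\left|\sin\frac{\varphi_1-\varphi_2}{2}\right| . \tag{5}
$$

*At these points every mass scheme is singular. So are all twenty on-shell schemes with complex counterterms.*

(ii) *Fix $\tan\beta>1$ and $\varphi_1\neq\varphi_2$ modulo $2\pi$, such that the second equation in (5) fails. Let $a=b=c=M\to\infty$. Then every mass scheme has*

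$$
A\ge\frac{M}{M_Z}\,\frac{\min_n|p'(\xi_n)|}{|D-s^2|}\,\big(1+\mathcal O(M_Z/M)\big), \tag{6}
$$

*where the $\xi_n$ are the zeros of $p(\xi)=\xi^4-2(1+s\bar\kappa)\xi^2+(1-s^2)(1-D)$. These zeros are simple.*

*Proof.* (i) For simple positive zeros, $J\Delta=0$ is equivalent to the polynomial identities $dP=dQ=0$. The two coefficients of $dQ$ give

$$
d(b^2)+d(c^2)=0,\qquad (bc-z_2s\kappa_2)\,d(bc)=0 .
$$

If $bc=z_2s\kappa_2$, then $Q(0)\le z_2^2$, so $m_{\tilde\chi_1^\pm}\le M_W$, which is excluded. Hence $d(bc)=0$.

The $t^3$ coefficient of $dP$ gives $d(a^2)+d(b^2)+2d(c^2)=0$. A nonzero null vector therefore requires $b=c\equiv M$, and can be normalized to $d(a^2,b^2,c^2)=(1,1,-1)$. The $t^2$ coefficient of $dP$ is then

$$
(M^2-a^2)\left(1-\frac{z_1s\kappa_1}{aM}\right).
$$

Since $aM>z_1$, it vanishes only for $a=M$.

For $a=b$, Eq. (2) becomes

$$
P=(t-b^2)^2(t-c^2)^2-2z(t-b^2)(t-c^2)(t+sbc\,\bar\kappa)+z^2(t-s^2c^2)(t-Db^2). \tag{7}
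$$

Both $Q$ and the first two terms of (7) are symmetric in $b\leftrightarrow c$. At $a=b=c$ we thus have $dQ=0$ and

$$
dP=z^2(s^2-D)\,t . \tag{8}
$$

Because $D=1-\sin^22\theta_{\rm w}\sin^2\frac{\varphi_1-\varphi_2}2$, this vanishes exactly under the condition (5).

With complex counterterms, as in Ref. [2], the conditions involve the complex-linear forms $\tau_k$ given by the diagonal entries of $N^*\delta YN^\dagger$ and $V^*\delta X^TU^\dagger$. Here $N,U,V$ are the mixing matrices, and ${\rm Re}\,\tau_k$ is the variation of $m_k$.

Take $v=(\delta M_1,\delta M_2,\delta\mu)=(M_1,M_2,-\mu)$. We have just shown that ${\rm Re}\,\tau_k(v)=0$. The direction $iv$ leaves all moduli and both $\varphi_j$ unchanged, and hence leaves the masses unchanged. So ${\rm Im}\,\tau_k(v)=-{\rm Re}\,\tau_k(iv)=0$, and all twenty complex determinants vanish.

(ii) For $t=M^2+MM_Z\xi$, Eq. (7) gives $P=M^4z^2[p(\xi)+\mathcal O(M_Z/M)]$. We have $|\bar\kappa|\le\sqrt D$ and

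$$
(1-s\sqrt D)^2-(1-s^2)(1-D)=(s-\sqrt D)^2>0 .
$$

Since also $(1-s^2)(1-D)>0$, the zeros of $p$ are real and simple.

Take $\Delta=(1,1,-1)$, which multiplies (8) by $2M$. The chargino masses are stationary. From $2m_n\,dm_n\,P'(m_n^2)=-dP(m_n^2)$ we obtain

$$
dm_n=\frac{M_Z}{M}\,\frac{D-s^2}{p'(\xi_n)}\,\big(1+\mathcal O(M_Z/M)\big).
$$

Equation (4) now gives (6). ∎

The symmetry of the chargino masses under $b\leftrightarrow c$ is well known [13]. Equation (7) shows that for $a=b$ and $s^2=D$ it extends to the whole spectrum: the points $(b,b,c)$ and $(c,c,b)$ have the same six masses. Near (5), no function of the masses can tell gauginos from higgsinos.

### 2.3 A scheme for the full parameter space

The missing information can be taken from the bino. This field is a singlet under the whole gauge group and therefore BRST invariant. Its complete two-point function, including tadpoles, is gauge independent at every momentum.

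Fix a mass $\Lambda>0$. For $x=a,b,c$ define

$$
\rho_x=\sqrt{x^2+\Lambda^2},\qquad w_x(m)=\frac{2m\rho_x}{m^2+\rho_x^2}\le1 .
$$

**Mass conditions.** With $\hat m_k=m_k^{\rm pole}-m_k$ we impose

$$
\text{(W)}\quad\sum_iw_b(m_i)\,\hat m_i=0,\qquad\qquad
\text{(H)}\quad\sum_nw_c(m_n)\,\hat m_n-\sum_iw_c(m_i)\,\hat m_i=0 .
$$

Condition (H) uses the fact that there are two higgsino-like neutralinos but only one such chargino. The wino contributions cancel up to mixing effects.

**Bino condition.** Split off the two chiralities of the bino:

$$
H=\begin{pmatrix}aE&T^\dagger\\T&H_3\end{pmatrix},\qquad 
E=\begin{pmatrix}0&e^{-i\varphi_{M_1}}\\e^{i\varphi_{M_1}}&0\end{pmatrix},\qquad \|T\|^2=z_1 .
$$

For $M_1=0$ any phase may be chosen. Let $\Gamma$ be the inverse of the $2\times2$ bino propagator. At tree level

$$
\Gamma_0=\lambda-aE-T^\dagger RT,\qquad R=(\lambda-H_3)^{-1}.
$$

We impose, at the complex momentum $\lambda=a+i\Lambda$,

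$$
\text{(B)}\quad \mathcal B[\Gamma]\equiv-\tfrac12{\rm Re}\,{\rm tr}\big[(E+r)\Gamma\big]=0,\qquad r=-\frac{{\rm tr}\,E\Gamma_0}{{\rm tr}\,\Gamma_0}.
$$

By construction $\mathcal B[\Gamma_0]=0$. The condition is homogeneous in $\Gamma$, so the bino field normalization drops out.

For an unmixed bino and $\Lambda\to0$, (B) is the usual on-shell condition. Moving it into the complex plane is a smearing in the spirit of Ref. [14], and keeps it away from all poles and thresholds.

**Counterterms.** Varying the Schur complement that defines $\Gamma$, the three conditions become

$$
\Phi_B(\Delta)=\epsilon_B,\qquad\Phi_W(\Delta)=\epsilon_W,\qquad\Phi_H(\Delta)=\epsilon_H . \tag{9}
$$

The left-hand sides are

$$
\begin{aligned}
\Phi_B&=\Delta a+\tfrac12{\rm Re}\,{\rm tr}\big[(E+r)\,T^\dagger R\,dH_3\,RT\big],\\
\Phi_W&=\rho_b\,d\ln Q(-\rho_b^2),\\
\Phi_H&=\rho_c\,d\ln\big[P(-\rho_c^2)/Q(-\rho_c^2)\big],
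\end{aligned} \tag{10}
$$

where $\rho_b$, $\rho_c$ and $\lambda$ are held fixed under $d$. The right-hand sides are

$$
\begin{aligned}
\epsilon_B&=\tfrac12{\rm Re}\,{\rm tr}\left[(E+r)\,\big(1,\ T^\dagger R\big)\big(\Sigma(\lambda)-\delta'H\big)\begin{pmatrix}1\\RT\end{pmatrix}\right],\\
\epsilon_W&=\sum_iw_b(m_i)\epsilon_i,\qquad 
\epsilon_H=\sum_nw_c(m_n)\epsilon_n-\sum_iw_c(m_i)\epsilon_i .
\end{aligned} \tag{11}
$$

The scheme has the following properties.

- **UV finiteness.** The divergences left in $\Sigma-\delta'H$ are field renormalizations. The bino is the only singlet fermion, so they merely rescale $\Gamma_0$, and $\mathcal B$ annihilates them.
- **No hidden enhancement.** Since $\|R\|\le1/\Lambda$, $\epsilon_B$ has the size of an ordinary self-energy for the values $\Lambda\ge2M_Z$ used below.
- **Gauge and scale dependence.** Only the bino propagator and the pole masses enter, and the latter are gauge independent too [15]. No dependence is added to that inherited from the definition of $\tan\beta$.
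- **Level crossings.** The sums in (11) are traces over eigenspaces, and $w_x(0)=0$. They stay continuous at degenerate or vanishing masses wherever the self-energies are continuous.

### 2.4 Stability

Let $\gamma_x=w_x(x)$, which increases with $x/\Lambda$ from 0 to 1. Set

$$
\gamma=\min(\gamma_b,\gamma_c),\qquad \sigma=\frac{M_Z^2}{\gamma\Lambda^2}.
$$

For any $b,c>0$ one has $\sigma\to0$ as $\Lambda\to\infty$. The hypothesis below can therefore always be met.

**Result 2.** *Let $M_2\mu\ne0$, let $M_1$, $\tan\beta$ and the phases be arbitrary, and choose $\Lambda$ such that $\sigma\le1/4$.*

(i) *Equations (9) have a unique solution. With $y=\max(\gamma_b|\Delta b|,\gamma_c|\Delta c|)$ it satisfies*

$$
y\le\frac{(1+0.8\sigma)^2|\epsilon_W|+1.09\,(|\epsilon_H|+|\epsilon_B|)}{1-3.1\sigma},\qquad |\Delta a-\epsilon_B|\le0.38\,\sigma y . \tag{12}
$$

*The amplification with respect to the seven quantities $\epsilon_k,\epsilon_B$ is at most*

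$$
A_0=\frac{2(1+0.8\sigma)^2+7.63}{\gamma\,(1-3.1\sigma)} . \tag{13}
$$

(ii) *Mass hierarchies do not spoil the bound. If $|\epsilon_k|\le\eta\sqrt{m_k^2+\Lambda^2}$ and $|\epsilon_B|\le\eta\rho_a$, then $|\Delta x|\le CA_0^3\,\eta\,\rho_x$ for $x=a,b,c$, with a universal constant $C$.*

*Proof.* Use units $M_Z=1$, so that $z_1\le1/4$ and $z_2\le0.8$. For an arbitrary real $\Delta$ put $\hat\Delta=\max(|\Delta b|,|\Delta c|)$. Then

$$
\|dH_3\|=\|dX\|=\hat\Delta,\qquad \hat\Delta/\Lambda^2\le\sigma y,\qquad 1/\Lambda^2\le\sigma .
$$

*Condition (B).* We have $\|T^\dagger RT\|\le z_1/\Lambda$ and $|\lambda|\ge\max(a,\Lambda)$. Hence

$$
|r|\le\frac{|\lambda|+z_1/\Lambda}{|\lambda|-z_1/\Lambda}\le\frac{17}{15}.
$$

Half the trace norm of $E+r$ is $\frac12(|r+1|+|r-1|)\le\sqrt{1+|r|^2}<1.52$. Therefore

$$
|\Phi_B-\Delta a|\le1.52\,z_1\hat\Delta/\Lambda^2\le0.38\,\sigma y . \tag{14}
$$

*Condition (H).* Setting $z_1=0$ in (2) and dividing by $t-a^2$ gives

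$$
\det(\lambda-H_3)=(t-c^2)\,Q(t)+z_2^2(1-s^2)\,t .
$$

Also $P=\det(\lambda-H_3)\det\Gamma_0$. Put $\rho=\rho_c$, $u=\rho^2$ and $\lambda=i\rho$. Then

$$
\frac{P}{Q}=-(u+c^2)(1+f)\det\Gamma_0,\qquad f=\frac{z_2^2(1-s^2)\,u}{(u+c^2)\,Q}.
$$

Since $Q(-u)=\prod_i(u+m_i^2)\ge u^2$, we have $0\le f\le0.64/\Lambda^4$. With $G=\Gamma_0^{-1}$, differentiation gives

$$
\Phi_H=\frac{\gamma_c\Delta c-f\rho\,d\ln Q}{1+f}-\rho\,{\rm tr}(GE)\,\Delta a-\rho\,{\rm tr}\big(G\,T^\dagger R\,dH_3\,RT\big).
$$

We bound the three terms in turn.

1. We have $|\rho\,d\ln Q|=|\sum_iw_c(m_i)\,dm_i|\le2\hat\Delta$. So the first term differs from $\gamma_c\Delta c$ by at most $3f\hat\Delta\le1.92\,\sigma^2y\le0.48\,\sigma y$.
2. $G$ is the bino block of $(i\rho-H)^{-1}=-(i\rho+H)(u+H^2)^{-1}$. Its off-diagonal entries are bounded by $\|H(u+H^2)^{-1}\|\le1/(2\rho)$. So the second term is at most $|\Delta a|$ in modulus.
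3. Since $\|G\|,\|R\|\le1/\rho$, the third term is at most $2z_1\hat\Delta/u\le0.5\,\sigma y$ in modulus.

Together with (14) this yields

$$
\gamma_c|\Delta c|\le|\Phi_H|+|\Phi_B|+1.36\,\sigma y . \tag{15}
$$

*Condition (W).* Now put $u=\rho_b^2$ and $Q_0=(u+b^2)(u+c^2)$. Equation (1) gives

$$
\frac{Q}{Q_0}\Phi_W=\gamma_b\Delta b+w_b(c)\Delta c-z_2s\kappa_2\left[\frac{w_b(c)\,\Delta b}{u+b^2}+\frac{\gamma_b\,\Delta c}{u+c^2}\right].
$$

The last term is at most $1.6\,\sigma y$ in modulus. From $u+bc\le\sqrt{Q_0}$ we get $0<Q\le(\sqrt{Q_0}+z_2)^2$, and so $Q/Q_0\le(1+0.8\sigma)^2$.

We also need $w_b(c)\le1.09\,\gamma_c$. Let $q=c^2/\Lambda^2$.

- For $q\ge1$ it follows from $w_b\le1$ and $\gamma_c\ge2\sqrt2/3$.
- For $q\le1$, $w_b(c)$ is largest at $\rho_b=\Lambda$. Then $w_b(c)/\gamma_c\le(1+2q)(1+q)^{-3/2}$, whose maximum, at $q=1/2$, is below $1.09$.

Hence

$$
\gamma_b|\Delta b|\le(1+0.8\sigma)^2|\Phi_W|+1.09\,\gamma_c|\Delta c|+1.6\,\sigma y . \tag{16}
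$$

Insert (15) into (16) and use $1.6+1.09\cdot1.36<3.1$. This gives (12) with $\Phi$ in place of $\epsilon$. In particular $\Phi(\Delta)=0$ implies $\Delta=0$, so (9) is uniquely solvable. Equation (13) follows from $|\epsilon_W|\le2\max|\epsilon_k|$ and $|\epsilon_H|\le6\max|\epsilon_k|$.

(ii) Let $F$ be the matrix of $(\Phi_B,\Phi_W,\Phi_H)$, with rows and columns both labelled $a,b,c$. By (i), the eigenvalues of $F^{-1}$ are at most $A_0$ in modulus, so $|\det F|\ge A_0^{-3}$.

Let $\Pi_x$ project on the fields with mass parameter $x$. Then $x\,\partial_xH=\Pi_x(H-H')$, where $H'$ is the gaugino–higgsino coupling and $\|H'\|\le\Lambda$. For $\mathcal G=(\lambda-H)^{-1}$ and ${\rm Im}\,\lambda\ge\Lambda$, use $H\mathcal G=\lambda\mathcal G-1$ and $\rho_x\le x+\Lambda$ to obtain

$$
\rho_x\,\|(\partial_xH)\,\mathcal G\|\le4|\lambda|/{\rm Im}\,\lambda .
$$

The same estimate holds for $H_3$ and for the chargino matrix.

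Apply it in (10), using $\partial_x\ln\det(\lambda-H)=-{\rm tr}[(\partial_xH)\mathcal G]$ for (W) and (H), and $|\lambda|=\rho_a$ for (B). The result is $|F_{xx'}|\le C'\rho_x/\rho_{x'}$ with a universal $C'$.

The matrix $F_{xx'}\rho_{x'}/\rho_x$ thus has entries bounded by $C'$ and the same determinant as $F$. By Cramer's rule, its inverse has entries bounded by $2C'^2A_0^3$. Finally, $w_x(m)\sqrt{m^2+\Lambda^2}\le2\rho_x$ gives $|\epsilon_W|\le4\eta\rho_b$ and $|\epsilon_H|\le12\eta\rho_c$. ∎

Table 2 evaluates the bound. The smaller singular value of $X$ cannot exceed the norm of any row or column, so $m_{\tilde\chi_1^\pm}^2\le\min(b,c)^2+M_W^2$. The first column therefore covers every point with $m_{\tilde\chi_1^\pm}\ge92.5$ GeV, with one fixed value of $\Lambda$.

| $\min(b,c)/M_Z\ \ge$ | 1/2 | 1 | 2 | 4 | 10 |
|---|---|---|---|---|---|
| $\Lambda/M_Z$ | 8 | 4 | 4 | 5 | 10 |
| $A\ \le$ | 133 | 39 | 18 | 13 | 11 |

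*Table 2: The bound (13), valid for all $M_1$, $\tan\beta$ and phases.*

These are worst-case bounds. They set all weights to one, which is generous for light spectra; Eq. (12) retains the actual weights. Any part of $\epsilon$ that equals a shift of the three parameters is reproduced exactly and is not amplified.

The scheme also extends beyond one loop at non-degenerate masses, with $\overline{\rm DR}$ phases and masses taken from the complex poles. The counterterms of each order enter (B), (W) and (H) through the same matrix $F$. The bound on its inverse therefore applies at every order.

## 3 Example applications

### 3.1 Automated choice of the scheme

For external particles it is convenient to keep individual masses on shell. Append the row $\Phi_B$ to $J$ to form a $7\times3$ matrix $K$, which offers 35 triples of conditions.

**Result 3.**

(i) *Under the hypotheses of Result 2, choose the triple with the largest absolute determinant. This scheme is regular, keeps at least two masses on shell, and has $A\le3A_0$. Each remaining mass is shifted by at most four times the largest of $|\epsilon_k|,|\epsilon_B|$.*

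(ii) *Suppose that $\min(a,b,c)\ge\ell$ and $\max(a,b,c)-\min(a,b,c)\ge\ell$, with $\ell/M_Z$ above a universal constant. Then the largest determinant among the twenty on-shell schemes already gives $A\le21+\mathcal O(M_Z/\ell)$.*

*Proof.* (i) We use the maximal-volume argument of Ref. [16]. By Result 2, $K$ has a left inverse $L$ with row sums at most $A_0$, so some determinant is nonzero.

By Cramer's rule, every row of $K$ is a combination of the chosen three with coefficients of modulus at most one. The solution therefore satisfies $\|K\Delta\|_\infty\le3\|\epsilon\|_\infty$. Both claims follow from $\Delta=LK\Delta$ and Eq. (3).

(ii) One of $a,b,c$ is at least $\ell/2$ away from the other two. Gaugino–higgsino mixing changes the spectral projector of a group of eigenvalues separated by such a gap by $\mathcal O(M_Z/\ell)$ [17]. To this accuracy,

$$
\sum_idm_i=\Delta b+\Delta c,\qquad \sum_ndm_n=\Delta a+\Delta b+2\Delta c .
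$$

If $a$ is isolated, the bino-like neutralino supplies $\Delta a$. Otherwise the two charginos supply $\Delta b$ and $\Delta c$. In either case, solving for $\Delta$ gives a left inverse of $J$ with row sums at most $7+\mathcal O(M_Z/\ell)$. The argument of (i) then applies to $J$. ∎

For heavy spectra the new condition is thus needed only in a tube of width $\mathcal O(M_Z)$ around $|M_1|=|M_2|=|\mu|$. Whenever a chargino mass is shifted, the infrared cancellation for that external state needs the same care as in the CNN schemes [6].

### 3.2 Degenerate gaugino and higgsino mass parameters

Take the real parameters $-M_1=M_2=\mu=M$ and $s_{\rm w}^2=0.223$. Condition (5) holds at

$$
\tan\beta=\frac{c_{\rm w}+s_{\rm w}}{c_{\rm w}-s_{\rm w}}\approx3.31 ,
$$

for every $M$. Equation (7) then factorizes, and the neutralino masses are

$$
\sqrt{M^2+\tfrac14M_Z^2\pm MM_Z\cos2\theta_{\rm w}}\ \pm\ \tfrac12M_Z ,
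$$

with independent signs. For $M=500$ GeV they are about 431, 481, 522 and 572 GeV. The spectrum is well separated, yet all twenty determinants vanish. The schemes recommended in Ref. [7] and all candidates of Ref. [8] are undefined here. The scheme of Sect. 2.3 has $A\le13$.

Raising $\tan\beta$ does not remove the problem. For $s\to0$, Eq. (6) gives at leading order

$$
A\ \ge\ \frac{4\sqrt{1-\cos2\theta_{\rm w}}}{\cos2\theta_{\rm w}}\,\frac M{M_Z}\approx4.8\,\frac M{M_Z}
$$

for every mass scheme. This is about 50 at $M=1$ TeV and grows without bound, whereas the new scheme has $A\le11$ for all $M\ge1$ TeV. For $M\gg\Lambda\gg M_Z$ its counterterms reduce to

$$
\Delta|M_1|=\epsilon_B,\qquad 
\Delta|\mu|=\sum_n\epsilon_n-\sum_i\epsilon_i-\epsilon_B,\qquad
\Delta|M_2|=2\sum_i\epsilon_i-\sum_n\epsilon_n+\epsilon_B .
$$

The same example shows that Result 2 is close to optimal for heavy spectra. In this limit, for any $\tan\beta>1$, the bino and the wino each mix maximally with one higgsino state. The mass rows of $K$ tend to $\frac12(\Delta a+\Delta c)$ or $\frac12(\Delta b+\Delta c)$, and $\Phi_B\to\Delta a$.

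For $\Delta=(1,5,-3)$ all seven rows have modulus one. By the argument of (4), any scheme built from these seven conditions has $A\ge5$ in the limit. The bound (13) tends to $9.63$, less than twice this value.
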